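\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{noitemsep,label={(\roman*)}}

\newcommand{\ev}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\bin}{\mathrm{Binomial}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1. }}

\title{Exact criteria for fixation and identifiability in\\ finite neutral genealogy models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study neutral genealogy models whose litter sizes in each generation are fixed but arbitrary. To such a model we attach the branching process in varying environment whose offspring laws are the empirical litter size distributions. We show that the expected number of ancestors of one generation in another is always within $1$ of the value predicted by this process. It follows that, outside a trivial case, the model has a unique infinite path (fixation) if and only if the branching process dies out. Equivalently, infinite time must pass on the coalescent time scale however the litter sizes are capped. When fixation fails, we find the almost sure growth rate of the number of surviving lineages. This solves the problem of characterizing fixation, left open by Foxall and Labossi\`ere. We also prove their conjecture on the conditional law of the ranks in the ordered lookdown, and determine exactly which litter sizes allow all ranks to be recovered from the unlabelled genealogy.
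\end{abstract}

\section{Introduction}

Prescribe, for each generation $n$, the list $k_n$ of the numbers of children of its $X_n$ members, and hand out these litters at random with no parent favoured. The result is a random forest. Galton--Watson trees and the Wright--Fisher and Moran models all take this form once we condition on their litter sizes. The model appears in the work of Donnelly and Kurtz \cite{DK}. Foxall and Labossi\`ere \cite{FL} asked how three of its properties depend on $(k_n)$:
\begin{enumerate}
\item \emph{takeover}: every generation contains an individual whose descendants have frequency tending to $1$;
\item \emph{fixation}: the forest contains only one infinite path;
\item \emph{identifiability}: the ranks given to individuals by the ordered lookdown can be read off from the unlabelled forest.
\end{enumerate}
They proved that takeover is equivalent to divergence of the coalescent time scale. For fixation they found the sufficient condition $\sum_n L_n/X_{n+1}^2=\infty$, where $L_n$ counts the litters of size at least two, and showed that it is necessary when those litters have bounded empirical second moment. They left three problems open: to characterize fixation, to prove a conjectured formula for the law of the ranks, and to decide whether several lineages can survive with all relative frequencies equal to $0$ or $\infty$. This article solves all three.

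\head{Fixation and coalescents}
For exchangeable populations of varying size, Donnelly \cite{Don} characterized when the frequency of one type tends to $1$. (He calls this fixation; it corresponds to takeover here.) He showed that this is equivalent to extinction of the other type in the Wright--Fisher model, but not in the Moran model. Fixation in our sense resembles coming down from infinity. For $\Lambda$-coalescents that property was characterized by Schweinsberg \cite{Sch}, and Bertoin and Le Gall \cite{BLG} observed that his condition is the extinction criterion for a continuous-state branching process. The number of blocks then follows a deterministic curve \cite{BBL}, a result that Limic \cite{Lim} extended to $\Xi$-coalescents under a regularity assumption. The idea of comparing a coalescent with a branching process comes from these works. Scaling limits of the present model are obtained by Blanc-Renaudie and Kammerer \cite{BK}, under a sufficient tightness condition that is phrased with an analogue of the branching mechanism. Our comparison is non-asymptotic and needs no regularity.

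\head{Branching processes in varying environment}
Second moment criteria for extinction go back to Agresti \cite{Agr} and Lyons \cite{Lyo}. Kersting \cite{Ker} proved that one variance series decides extinction when the offspring laws satisfy a regularity condition. Empirical litter size distributions need not satisfy it. We use his way of telescoping reciprocals of generating functions, and remove the condition by optimizing over truncations.

\head{Recovering the lookdown}
For $\Lambda$-Fleming--Viot processes, Labb\'e \cite{Lab} relates the lookdown order to an ordering of ancestors by extinction time or relative frequency. Limiting frequencies in continuous-state branching processes are studied in \cite{DL}. Our condition \eqref{eq:S} is in the spirit of the distinction between regular and irregular points that Schuh and Barbour \cite{SB} made for Galton--Watson processes with infinite mean.

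\head{Main results}
Call the branching process whose offspring law in generation $n$ is the empirical distribution of $k_n$ the \emph{companion process}.
\begin{enumerate}
\item \emph{Ancestors.} If the companion process predicts $y$ ancestors, the true expected number lies in $[y,y+1]$ (Theorem \ref{thm:anc}).
\item \emph{Fixation.} Fixation occurs if and only if the companion process dies out, if and only if every capped coalescent time scale diverges. Otherwise the number of surviving lineages tends to infinity at a deterministic rate (Theorem \ref{thm:fix}). No single series with non-negative terms $F(n,k_n)$ can decide fixation (Proposition \ref{prop:noseries}).
\item \emph{Identifiability.} The conjecture of \cite{FL} holds (Theorem \ref{thm:ranks}). A condition on the generating functions of the companion process decides whether all relative frequencies are $0$ or $\infty$, and hence whether all ranks are identifiable (Theorem \ref{thm:ident}). This can happen without fixation (Example \ref{ex:sep}).
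\end{enumerate}

\subsection{Organization of the article}
Section \ref{sec:prelim} sets up the model and notation, and Section \ref{sec:main} states the results. Sections \ref{sec:anc}, \ref{sec:fix} and \ref{sec:ident} contain the proofs concerning ancestors, fixation and identifiability, in that order.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and models}

For $n\in\N=\{0,1,\dots\}$ let $V_n$ be a set of size $X_n\ge1$, and let $k_n=(k_n(i))_{i=1}^{X_n}$ be a deterministic list of non-negative integers with sum $X_{n+1}$. Write $\ell_n$ for the number of its non-zero entries. In the \emph{completely neutral model}, the edge set $\E_n$ assigns a parent in $V_n$ to each vertex of $V_{n+1}$, uniformly among all assignments whose litter sizes are a rearrangement of $k_n$, and the $\E_n$ are independent. Put $\E=(\E_n)$ and $\F_m=\sigma(\E_j\colon j<m)$.

Every forward or backward neutral model based on $(k_n)$ has the same unlabelled graph, in distribution, as this one \cite[Section 2.3]{FL}. So we work with the completely neutral model. If the litter sizes are random, our results apply conditionally on them.

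For $v\in V_n$ and $m\ge n$, let $D_m(v)$ be the set of descendants of $v$ in $V_m$, let $X_m(v)=|D_m(v)|$, and let $\tau(v)=\inf\{m\ge n\colon X_m(v)=0\}$. We say that $v$ \emph{survives} if $\tau(v)=\infty$, and write $Z_n$ for the number of surviving vertices in $V_n$. Then $1\le Z_0\le Z_1\le\cdots$. By K\"onig's lemma, fixation means that $Z_n=1$ for all $n$, and there are finitely many infinite paths exactly when $(Z_n)$ is bounded.

If $k_n=(1,\dots,1)$ for all large $n$, there are $\lim_n X_n$ infinite paths. We exclude this trivial case:
\begin{equation}\label{eq:nondeg}
\text{throughout, } k_n\ne(1,\dots,1)\text{ for infinitely many }n.
\end{equation}

\subsection{The companion process}

Let $g_n(s)=X_n^{-1}\sum_i s^{k_n(i)}$, with $0^0=1$. The companion process is the branching process with offspring generating function $g_n$ in generation $n$. It is convenient to work with
\[
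\Phi_n(y)=\sum_{i=1}^{X_n}\Big(1-\big(1-y/X_{n+1}\big)^{k_n(i)}\Big),\qquad 0\le y\le X_{n+1}.
\]
This function is continuous, strictly increasing and concave, and $0\le \Phi_n(y)\le y\wedge X_n$. Put $\Phi_{n,m}=\Phi_n\circ\dots\circ\Phi_{m-1}$, with $\Phi_{m,m}$ the identity, so that
\[
\Phi_{n,m}(uX_m)=X_n\big(1-g_n\circ\dots\circ g_{m-1}(1-u)\big).
\]
The numbers $y_{n,m}=\Phi_{n,m}(X_m)$ decrease in $m$ to a limit $y_n$. The ratio $y_n/X_n$ is the survival probability of the companion process started from one individual in generation $n$. Since $y_n=\Phi_n(y_{n+1})$, the sequence $(y_n)$ is non-decreasing, and it is either identically zero or strictly positive.

\subsection{Coalescent time scales}

Let
\[
s_n=\frac1{X_{n+1}^2}\sum_i k_n(i)(k_n(i)-1),\qquad \theta_{n,m}=\sum_{j=n}^{m-1}s_j\quad(m\le\infty).
\]

\begin{lemma}\label{lem:grow}
If $\theta_{0,\infty}<\infty$ then $X_n\to\infty$.
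\end{lemma}

\begin{proof}
The population can grow only in a generation that has a litter of size at least two. By \eqref{eq:nondeg} there are infinitely many such generations. Suppose $X_n\le C$, and let $j\ge n$ be the first such generation. Then $X_j\le C$, so its largest litter has size at least $\max(2,X_{j+1}/C)$, and $s_j\ge 1/(2C^2)$. This can happen for only finitely many $j$.
\end{proof}

The coalescent time scale of \cite{FL} has $X_{n+1}(X_{n+1}-1)$ in place of $X_{n+1}^2$. By the lemma this does not affect divergence. The takeover theorem \cite[Section 3.1]{FL} therefore says that takeover occurs almost surely if and only if $\theta_{0,\infty}=\infty$.

\head{Capped time scales}
A \emph{cap} is a sequence $a=(a_n)$ in $\{1,2,\dots\}\cup\{\infty\}$. Given $a$, put
\[
H_n=\sum_i k_n(i)\wedge a_n,\qquad \gamma_n=\frac{H_n}{X_{n+1}},\qquad \Gamma_n=\gamma_0\cdots\gamma_{n-1}\quad(\Gamma_0=1).
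\]
Thus $\gamma_n$ is the proportion of children that remain when litters are cut down to size $a_n$. Define
\begin{equation}\label{eq:T}
T_m(a)=\sum_{n<m}\frac1{\Gamma_n}\left(\frac{\sum_i (k_n(i)\wedge a_n)^2}{H_n^2}-\frac1{X_n}\right),\qquad T(a)=\lim_{m\to\infty}T_m(a).
\end{equation}
The terms are non-negative by the Cauchy--Schwarz inequality. Let $Q_n=\sum_i(k_n(i)\wedge a_n)(k_n(i)\wedge a_n-1)$. Since $\Gamma_nH_n=\Gamma_{n+1}X_{n+1}$, telescoping gives
\begin{equation}\label{eq:tel}
\frac1{X_0}+T_m(a)=\frac1{\Gamma_mX_m}+\sum_{n<m}\frac{Q_n}{\Gamma_nH_n^2}.
\end{equation}
For $a\equiv\infty$ the right-hand side is $1/X_m+\theta_{0,m}$. So takeover is equivalent to $T(a)=\infty$ for this one cap.

\subsection{The ordered lookdown}

Let $(\Xi_n)$ be independent, with $\Xi_n$ uniform among the partitions of $\{1,\dots,X_{n+1}\}$ whose block sizes are the non-zero entries of $k_n$. List the blocks of $\Xi_n$ by their least elements, and make the $i$th block the litter of individual $i$ in generation $n$. This is the \emph{ordered lookdown} \cite{DK,FL}. Now relabel each generation by an independent uniform bijection $\sigma_n\colon\{1,\dots,X_n\}\to V_n$. The resulting graph is completely neutral \cite[Section 2.3]{FL}, and we take it to be $\E$. The \emph{rank} of $v\in V_n$ is $r(v)=\sigma_n^{-1}(v)$.

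We use the following consequence of the construction \cite[Section 2.4]{FL}.
\begin{equation}\label{eq:order}
\parbox{0.85\textwidth}{For $n\le m$, the vertices of $V_n$ with descendants in $V_m$ have the lowest ranks, and they are ordered in the same way as their lowest-ranked descendants in $V_m$.}
\end{equation}
We call the lookdown \emph{completely identifiable} if $r$ is almost surely a function of $\E$. In the language of \cite{FL}, every vertex then has identification probability $1$.

\section{Main results}\label{sec:main}

\subsection{Counting ancestors}

Mark each vertex of $V_m$ independently with probability $u$, and let $N_{n,m}(u)$ be the number of vertices of $V_n$ that have a marked descendant. In particular $N_{n,m}(1)$ is the number of ancestors of generation $m$ in generation $n$.

\begin{theorem}[Ancestors]\label{thm:anc}
Let $n\le m$ and $u\in[0,1]$, and write $N=N_{n,m}(u)$ and $y=\Phi_{n,m}(uX_m)$. Then
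\[
y\le \ev[N]\le y+1\qquad\text{and}\qquad \ev|N-y|\le 1+\sqrt y .
\]
Moreover, if $B$ is $\bin(X_n,y/X_n)$, then $\ev[h(N)]\ge\ev[h(B)]$ for every non-decreasing concave $h$.
\end{theorem}

The error does not depend on the litter sizes or on the number of generations. Both bounds on the mean are sharp. With $u=1$, the lower one is attained when nobody is childless, and the upper one is approached as $m\to\infty$ whenever $y_n=0$.

\subsection{Fixation}

\begin{theorem}[Fixation]\label{thm:fix}
The following are equivalent:
\begin{enumerate}
\item fixation occurs almost surely;
\item with positive probability, there are only finitely many infinite paths;
\item the companion process dies out almost surely, that is, $g_0\circ\dots\circ g_m(0)\to1$;
\item $T(a)=\infty$ for every cap $a$.
\end{enumerate}
If these fail, then $y_n\to\infty$ and $Z_n/y_n\to1$ almost surely. In either case $y_n\le\ev[Z_n]\le y_n+1$, and with $T_*=\inf_aT(a)$,
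\begin{equation}\label{eq:four}
\frac{1}{X_0^{-1}+T_*}\le y_0\le\frac{4}{X_0^{-1}+T_*}.
\end{equation}
\end{theorem}

Takeover thus requires one time scale to diverge, while fixation requires all the capped ones to diverge. The quantity $X_0T(a)$ is the series of \cite[Theorem 1(iii)]{Ker} for the companion process with offspring numbers capped by $a$.

One consequence is the best possible test that uses only the population sizes and the numbers of parents.

\begin{corollary}\label{cor:parents}
If $\sum_n(1/\ell_n-1/X_n)=\infty$, then fixation occurs almost surely. If this sum is finite, there are litter sizes with the same $(X_n)$ and $(\ell_n)$ for which fixation almost surely fails.
\end{corollary}

The sum diverges exactly when $\sum_n(1/\ell_n-1/X_{n+1})$ does, and $1/\ell_n-1/X_{n+1}\ge L_n/X_{n+1}^2$. So the corollary contains the fixation theorem of \cite{FL}. It is strictly stronger, as one sees by taking $X_n=2^n$ and $\ell_n=n+1$.

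One might hope to replace condition (iv) by a single series, as for takeover. This is impossible.

\begin{proposition}\label{prop:noseries}
There is no non-negative function $F$ such that, for all litter sizes satisfying \eqref{eq:nondeg}, fixation occurs almost surely if and only if $\sum_nF(n,k_n)=\infty$.
\end{proposition}

\subsection{Identifiability}

Fix $n$, and for $n<t\le\infty$ let $W_t=\{w\in V_n\colon\tau(w)=t\}$. For a list $\mathbf w=(w_1,\dots,w_d)$ of distinct vertices of $V_n$ that have descendants in $V_m$, let
\[
\pi_m(\mathbf w)=\prod_{j=1}^d\frac{X_m(w_j)}{X_m(w_j)+\dots+X_m(w_d)} .
\]
This is the probability of $\mathbf w$ under size-biased ordering.

\begin{theorem}[Law of the ranks]\label{thm:ranks}
Vertices of $V_n$ with later extinction times have lower ranks. Conditionally on $\E$, the orders that $r$ induces on the sets $W_t$ are independent. The order on $W_t$ equals $\mathbf w$ with probability $\pi_{t-1}(\mathbf w)$ if $t<\infty$, and with probability $\lim_m\pi_m(\mathbf w)$ if $t=\infty$; the limit exists almost surely. For distinct $v,w\in W_\infty$,
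\begin{equation}\label{eq:pair}
\pr(r(v)<r(w)\mid\E)=\lim_{m\to\infty}\frac{X_m(v)}{X_m(v)+X_m(w)} .
\end{equation}
\end{theorem}

This is the conjecture in \cite[Section 3.3]{FL}, with ranks counted within each class and the case $t=\infty$ read as a limit.

By \eqref{eq:pair}, the relative frequency $\lim_mX_m(v)/X_m(w)\in[0,\infty]$ of two surviving vertices exists, as was already shown in \cite{FL}. We say that \emph{separation} occurs if this limit is $0$ or $\infty$ for every pair of distinct surviving vertices in the same generation. Let
\[
\omega_{n,m}=\max_{0\le y\le X_m}\big(\Phi_{n,m}(y)-\Phi_{n,m}(y/2)\big),
\]
and consider the condition
\begin{equation}\label{eq:S}
\lim_{m\to\infty}\omega_{0,m}=0.\tag{S}
\end{equation}
Informally, \eqref{eq:S} says that the size of the companion process, when non-zero, has no deterministic order of magnitude.

\begin{theorem}[Complete identifiability]\label{thm:ident}
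Separation has probability $1$ if \eqref{eq:S} holds, and probability $0$ otherwise. The ordered lookdown is completely identifiable if and only if \eqref{eq:S} holds and every $k_n$ has at most one zero entry.
\end{theorem}

Fixation implies separation, and separation implies takeover. Neither implication can be reversed.

\begin{example}\label{ex:sep}
Let $X_0=2$ and $k_n(i)=(n+2)^{X_n-i}$. Nobody is childless, so there are infinitely many infinite paths. Take two disjoint non-empty subsets of $V_m$. The one that receives the largest of their litters has at least $m+1$ times as many children as the other. Hence every relative frequency is $0$ or $\infty$, and the lookdown is completely identifiable. This answers the question at the end of \cite[Section 3.3]{FL}.

Now let $X_n=2^{n+1}$ and $k_n=(X_n+1,1,\dots,1)$. Then $s_n\ge1/4$, so takeover occurs. With probability $\prod_{n\ge1}(1-2/X_n)>0$, two given vertices of $V_1$ each have exactly one descendant in every later generation. So separation fails.
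\end{example}

\section{Counting ancestors}\label{sec:anc}

For $0\le d\le X_{n+1}$, let $P_n(d)$ be the number of litters met by a uniform random $d$-subset of $V_{n+1}$. Take any random subset of $V_m$ that is independent of $\F_m$, and let $N_j$ be the number of its ancestors in $V_j$. The partition of $V_{j+1}$ into litters is exchangeable and independent of the later edges. Therefore
\begin{equation}\label{eq:chain}
\text{given }N_{j+1}=d,\text{ the variable }N_j\text{ has the law of }P_j(d).
\end{equation}
We need two facts about a single step.

\begin{lemma}\label{lem:concave}
If $h$ is non-decreasing and concave, then so is $d\mapsto\ev[h(P_n(d))]$.
\end{lemma}

\begin{proof}
Monotonicity is clear. Let $c(A)$ be the number of litters that meet $A\subset V_{n+1}$. For $A\subset A'$ and $x\notin A'$,
\[
h(c(A\cup\{x\}))-h(c(A))\ge h(c(A'\cup\{x\}))-h(c(A')).
\]
Indeed, if the litter of $x$ meets $A'$, the right-hand side is zero. Otherwise the two sides are the increments of $h$ at $c(A)$ and at $c(A')\ge c(A)$. Now list $V_{n+1}$ in uniform random order as $x_1,x_2,\dots$, put $A=\{x_1,\dots,x_{d-1}\}$, $A'=A\cup\{x_d\}$ and $x=x_{d+1}$, and take expectations.
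\end{proof}

The next inequality is the reason that errors do not accumulate over generations.

\begin{lemma}\label{lem:shift}
For $1\le d\le X_{n+1}$ we have $\ev[P_n(d)]-1\le\Phi_n(d-1)$.
\end{lemma}

\begin{proof}
Write $X=X_{n+1}$ and $u=(d-1)/X$. Let $b_k$ be the probability that a uniform $d$-subset misses a given $k$-subset. Then $b_0=1$ and $b_{k+1}=b_k(1-d/(X-k))$ for $k<X$. Also $b_k\le(X-k)/X$, since $d\ge1$. As $d/(X-k)>u$,
\[
(1-u)b_k-b_{k+1}=b_k\Big(\frac d{X-k}-u\Big)\le\frac{d-u(X-k)}X=\frac{1+uk}X .
\]
This rearranges to $b_{k+1}+(k+1)/X\ge(1-u)(b_k+k/X)$. By induction, $b_k+k/X\ge(1-u)^k$ for $0\le k\le X$. Summing over the litters, whose sizes add up to $X$, gives
\[
\ev[P_n(d)]=\sum_i(1-b_{k_n(i)})\le\sum_i\big(1-(1-u)^{k_n(i)}\big)+1=\Phi_n(d-1)+1.\qedhere
\]
\end{proof}

By \eqref{eq:chain} and Lemma \ref{lem:shift}, $\ev[(N_j-1)_+\mid N_{j+1}]\le\Phi_j((N_{j+1}-1)_+)$; this is trivial when $N_{j+1}=0$. Each $\Phi_j$ is concave and increasing, so Jensen's inequality and induction give
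\begin{equation}\label{eq:upper}
\ev[(N_n-1)_+]\le\Phi_{n,m}\big(\ev[(N_m-1)_+]\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:anc}]
Take the random subset to be the set of marked vertices. Since $\ev[N_m]=uX_m$, inequality \eqref{eq:upper} gives $\ev[N]\le y+1$.

Let $u_j=\Phi_{j,m}(uX_m)/X_j$, and let $B_j$ be $\bin(X_j,u_j)$. We show by downward induction on $j$ that $\ev[h(N_j)]\ge\ev[h(B_j)]$ for all non-decreasing concave $h$. For $j=m$ the two laws agree. Suppose the claim holds for $j+1$, and let $\tilde h(d)=\ev[h(P_j(d))]$. By \eqref{eq:chain} and Lemma \ref{lem:concave},
\[
\ev[h(N_j)]=\ev[\tilde h(N_{j+1})]\ge\ev[\tilde h(B_{j+1})]=\ev[h(M)],
\]
where $M$ counts the litters that are hit when each vertex of $V_{j+1}$ is marked independently with probability $u_{j+1}$. So $M$ is a sum of $X_j$ independent Bernoulli variables, and $\ev[M]=\Phi_j(u_{j+1}X_{j+1})=u_jX_j$. Hoeffding's theorem \cite[Theorem 3]{Hoe} states that, among sums of a given number of independent Bernoulli variables with a given total mean, the binomial maximizes the expectation of every convex function. Hence $\ev[h(M)]\ge\ev[h(B_j)]$, which completes the induction.

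Taking $h(x)=x$ gives $\ev[N]\ge y$. Taking $h(x)=-(y-x)_+$ gives
\[
\ev|N-y|=\ev[N-y]+2\ev[(y-N)_+]\le1+2\ev[(y-B)_+]=1+\ev|B-y|\le1+\sqrt y.\qedhere
\]
\end{proof}

We will also need a uniform version of the last bound.

\begin{lemma}\label{lem:unif}
Let $I$ be either $\N$ or a compact interval. Let $Y\colon I\to[0,\infty)$ be non-decreasing, and suppose it is unbounded in the first case and continuous in the second. Let $(N(t))_{t\in I}$ be a non-decreasing process with $\ev|N(t)-Y(t)|\le1+\sqrt{Y(t)}$. Then for $\ep>0$ and $K\ge1$,
\[
\pr\big(|N(t)-Y(t)|\le\ep(K+Y(t))\text{ for all }t\in I\big)\ge1-C_\ep/\sqrt K,
\]
where $C_\ep$ depends only on $\ep$.
\end{lemma}

\begin{proof}
Let $K_i=(1+\ep/2)^iK$ and $I_i=\{t\colon K_i\le K+Y(t)\le K_{i+1}\}$ for $i\ge0$. These sets cover $I$, and each non-empty one has a least and a greatest element. If $|N-Y|\le\ep K_i/2$ at both of these points, then by monotonicity $|N-Y|\le\ep K_i\le\ep(K+Y)$ throughout $I_i$. On $I_i$ we have $1+\sqrt Y\le2\sqrt{K_{i+1}}$. By Markov's inequality, the bound fails at one of the two points with probability at most $8\sqrt{K_{i+1}}/(\ep K_i)$. Sum over $i$.
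\end{proof}

\section{Fixation}\label{sec:fix}

We start with bounds on $\Phi_n$. The first is the usual second moment estimate, as in \cite{Agr,Ker}. The second shows that it is sharp up to a constant when the cap is chosen correctly.

\begin{lemma}\label{lem:shape}
Let $0<y\le X_{n+1}$ and $u=y/X_{n+1}$.
\begin{enumerate}
\item For any $a_n$, we have $1/\Phi_n(y)\le1/(\gamma_ny)+Q_n/H_n^2$.
\item For $a_n=\lceil2/u\rceil$, we have $1/\Phi_n(y)\ge1/(\gamma_ny)+Q_n/(4H_n^2)$.
\item We have $1/\Phi_n(y)\ge1/y+s_n/(2+y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $uH_n=\gamma_ny$. For (i), let $M_i$ be $\bin(k_n(i)\wedge a_n,u)$. By the Cauchy--Schwarz inequality,
\[
\Phi_n(y)\ge\sum_i\pr(M_i>0)\ge\frac{(\sum_i\ev[M_i])^2}{\sum_i\ev[M_i^2]}=\frac{(uH_n)^2}{uH_n+u^2Q_n}.
\]

For the other two parts, let $\delta_k=1-(1-u)^k$. This is concave in $k$ with $\delta_0=0$, so $\delta_j\ge(j/k)\delta_k$ for $0\le j\le k$. Hence $ku-\delta_k=u\sum_{j<k}\delta_j\ge(k-1)u\delta_k/2$, which rearranges to
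\begin{equation}\label{eq:delta}
\delta_k\le ku-\frac{k(k-1)u^2}{2+(k-1)u}.
\end{equation}
Every litter size $k$ satisfies $(k-1)u\le y$. Summing \eqref{eq:delta} over the litters gives $\Phi_n(y)\le y(1-ys_n/(2+y))$. Since $1/(1-x)\ge1+x$ for $x<1$, part (iii) follows.

Now let $a_n=\lceil2/u\rceil$, so that $(a_n-1)u<2\le a_nu$. We claim that, with $h=k\wedge a_n$,
\[
\delta_k\le hu-h(h-1)u^2/4 .
\]
For $k\le a_n$ this follows from \eqref{eq:delta}. For $k>a_n$ the right-hand side is at least $a_nu/2\ge1$. Summing over the litters gives $\Phi_n(y)\le uH_n(1-uQ_n/(4H_n))$, and (ii) follows in the same way as (iii).
\end{proof}

Iterate (i) with $a\equiv\infty$, and iterate (iii) using $\Phi_{j,m}(y)\le y$. For $0<y\le X_m$ this yields
\begin{equation}\label{eq:twosided}
\frac1y+\frac{\theta_{n,m}}{2+y}\le\frac1{\Phi_{n,m}(y)}\le\frac1y+\theta_{n,m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fix}]
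\textbf{Step 1: proof of \eqref{eq:four}.} Fix a cap $a$. Apply Lemma \ref{lem:shape}(i) at $y=y_{n+1,m}$ and divide by $\Gamma_n$ to get
\[
\frac1{\Gamma_ny_{n,m}}\le\frac1{\Gamma_{n+1}y_{n+1,m}}+\frac{Q_n}{\Gamma_nH_n^2}.
\]
Sum over $n<m$. Since $y_{m,m}=X_m$, identity \eqref{eq:tel} gives $1/y_{0,m}\le1/X_0+T_m(a)$. Letting $m\to\infty$ and optimizing over $a$ proves the lower bound.

For the upper bound we may assume $y_0>0$. Choose $a_n=\lceil2X_{n+1}/y_{n+1}\rceil$ and apply Lemma \ref{lem:shape}(ii) at $y=y_{n+1}$. Summing as before, and using $y_m\le X_m$,
\[
\frac1{y_0}\ge\frac1{\Gamma_my_m}+\frac14\sum_{n<m}\frac{Q_n}{\Gamma_nH_n^2}\ge\frac14\Big(\frac1{X_0}+T_m(a)\Big).
\]
This proves \eqref{eq:four}. Condition (iii) says that $y_0=0$, so (iii) and (iv) are equivalent.

\medskip\noindent\textbf{Step 2: if $y_0>0$ then $y_n\to\infty$.} Suppose instead that $y_n\le K$ for all $n$. Since $y_0=\Phi_{0,m}(y_m)$, the left inequality in \eqref{eq:twosided} gives $\theta_{0,\infty}\le(2+K)/y_0<\infty$. By Lemma \ref{lem:grow}, $X_m\to\infty$. The right inequality in \eqref{eq:twosided}, with $y=X_m$ and $m\to\infty$, then gives $1/y_n\le\theta_{n,\infty}$. This tends to $0$ as $n\to\infty$, a contradiction.

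\medskip\noindent\textbf{Step 3: the surviving lineages.} As $m\to\infty$, $N_{n,m}(1)$ decreases to $Z_n$. By Theorem \ref{thm:anc} and bounded convergence,
\[
y_n\le\ev[Z_n]\le y_n+1,\qquad\ev|Z_n-y_n|\le1+\sqrt{y_n}.
\]
If (iii) holds, then every $y_n$ is zero, so $\ev[Z_n]\le1$. Since $Z_n\ge1$, we obtain (i). Clearly (i) implies (ii).

If (iii) fails, then $y_n\to\infty$ by Step 2, and Lemma \ref{lem:unif} applies to $(Z_n)$ and $(y_n)$. It shows that $\limsup_n|Z_n/y_n-1|\le\ep$ with probability at least $1-C_\ep/\sqrt K$. Letting $K\to\infty$ and then $\ep\to0$ gives $Z_n/y_n\to1$ almost surely. In particular (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:parents}]
For any cap, $\Gamma_n\le1$, and the Cauchy--Schwarz inequality gives $\sum_i(k_n(i)\wedge a_n)^2\ge H_n^2/\ell_n$. So $T(a)\ge\sum_n(1/\ell_n-1/X_n)$, which proves the first statement.

For the second, choose the $\ell_n$ non-zero litter sizes so that they differ by at most one. This preserves \eqref{eq:nondeg}. If $f$ is the fractional part of $X_{n+1}/\ell_n$, then $\sum_ik_n(i)^2=X_{n+1}^2/\ell_n+\ell_nf(1-f)$ and $\ell_nf\le X_{n+1}-\ell_n$. It follows that $s_n\le2(1/\ell_n-1/X_{n+1})$. The right-hand side is summable by telescoping, so $T(a)<\infty$ for $a\equiv\infty$.
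\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noseries}]
Let $X_n=2^{n+2}$. For $A\subset\N$ define litter sizes $k^A_n$ as follows. If $n\notin A$, every entry is $2$. If $n\in A$, one entry is $5X_n/4+1$, another $3X_n/4-1$ entries are $1$, and the remaining $X_n/4$ entries are $0$.

If $A=\N$, then $\Phi_n(y)\le1+3y/8$, so $y_{n,m}\le8/5+(3/8)^{m-n}X_m$. Thus $y_n\le8/5$ for all $n$, and fixation occurs by Theorem \ref{thm:fix}.

If $A$ is the set of even numbers or the set of odd numbers, take $a_n=1$ on $A$ and $a_n=2$ elsewhere. For $n\notin A$, the bracket in \eqref{eq:T} is $0$ and $\gamma_n=1$. For $n\in A$, it is $1/(3X_n)$ and $\gamma_n=3/8$. Hence $T(a)\le\sum_n(8/3)^{(n+1)/2}2^{-n}<\infty$, and fixation fails.

If $F$ existed, the series $\sum_nF(n,k_n^A)$ would converge for both the even and the odd numbers. The series for $A=\N$ is at most the sum of these two, so it would converge too. This contradicts fixation for $A=\N$.
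\end{proof}

\section{Identifiability}\label{sec:ident}

\begin{proof}[Proof of Theorem \ref{thm:ranks}]
The first statement follows from \eqref{eq:order}. Fix $m\ge n$ and consider forests on $V_0\cup\dots\cup V_m$ with the prescribed litter sizes. Call a ranking of each of $V_0,\dots,V_m$ \emph{compatible} with such a forest if, for each $j<m$, the vertices of $V_j$ with children come first, in the order of their lowest-ranked children.

The map from $((\Xi_j)_{j<m},(\sigma_j)_{j\le m})$ to the pair (forest, ranking) is a bijection onto the set of compatible pairs. Its inverse relabels vertices by rank. The input is uniformly distributed, so the output is too. For a given forest, a compatible ranking is built backward from generation $m$ by freely choosing an order on $V_m$ and, for each $j<m$, an order on the childless vertices of $V_j$. Consequently, given $\F_m$, these $m+1$ orders are independent and uniform.

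Let $t\le m$. All descendants of $W_t$ in generation $t-1$ are childless. By \eqref{eq:order}, $W_t$ is ordered according to the first appearances of the disjoint sets $D_{t-1}(w)$ in the order on the childless vertices of $V_{t-1}$. In a uniform order, the first element of a union of disjoint sets falls in each set with probability proportional to its size, and the relative order of the elements of the other sets remains uniform. So the order on $W_t$ has law $\pi_{t-1}$. In the same way, the order on $W_{>m}=\{w\in V_n\colon\tau(w)>m\}$ is determined by the order on $V_m$ and has law $\pi_m$. The orders on the different classes are thus independent given $\F_m$. For distinct $v,w\in W_{>m}$, the same reasoning gives
\[
\pr(r(v)<r(w)\mid\F_m)=\frac{X_m(v)}{X_m(v)+X_m(w)}.
\]

Almost surely $W_{>m}=W_\infty$ for all large $m$. By L\'evy's upward theorem, the conditional probability of each of the finitely many rankings of $V_n$ given $\F_m$ converges to its conditional probability given $\E$. The product form, the existence of $\lim_m\pi_m(\mathbf w)$ and \eqref{eq:pair} all follow.
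\end{proof}

For Theorem \ref{thm:ident} we first record what each side of the dichotomy implies for the functions $\Phi_{n,m}$.

\begin{lemma}\label{lem:S}
\leavevmode
\begin{enumerate}
\item If \eqref{eq:S} holds, then $\lim_m\omega_{n,m}=0$ for every $n$, and $\theta_{0,\infty}=\infty$.
\item If \eqref{eq:S} fails, there is $\ep>0$ with the following property. For every $K$ there is an $n$ such that, for infinitely many $m$, some $z_m\in(0,X_m]$ satisfies
\[
y^+\ge K\quad\text{and}\quad y^+-y^-\ge\ep y^+,\qquad\text{where }y^+=\Phi_{n,m}(z_m),\ y^-=\Phi_{n,m}(z_m/2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Phi_{0,n}$ has a uniformly continuous inverse. So \eqref{eq:S} implies $\omega_{n,m}\to0$ for every $n$.

Suppose that $\theta_{0,\infty}<\infty$. Given $L>0$, choose $n$ with $L\theta_{n,\infty}\le1/3$. By Lemma \ref{lem:grow} we may take $z_m=L$ for all large $m$. Then \eqref{eq:twosided} gives $3L/4\le y^+\le L$ and $y^-\le L/2$. Thus \eqref{eq:S} fails, which finishes (i), and the conclusion of (ii) holds with $\ep=1/4$.

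It remains to prove (ii) when $\theta_{0,\infty}=\infty$. As \eqref{eq:S} fails, there is $\ep>0$ such that $\Phi_{0,m}(z_m)-\Phi_{0,m}(z_m/2)\ge\ep X_0$ for infinitely many $m$ and suitable $z_m$. For such $m$ and any $n\le m$, concavity of $\Phi_{0,n}$ and the bound $\Phi_{0,n}\le X_0$ give
\[
\frac{y^-}{y^+}\le\frac{\Phi_{0,n}(y^-)}{\Phi_{0,n}(y^+)}\le1-\ep .
\]
Also $\Phi_{0,n}(y^+)\ge\ep X_0$, so \eqref{eq:twosided} gives $y^+\ge\ep X_0\theta_{0,n}-2$. This exceeds $K$ once $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ident}]
\textbf{Step 1: if \eqref{eq:S} fails, separation has probability $0$.} Take $\ep$ from Lemma \ref{lem:S}(ii), let $K>2/\ep$, and take the corresponding $n$ and $z_m$. With $u=z_m/X_m$, put
\[
S_m=\sum_{v\in V_n}\Big((1-u/2)^{X_m(v)}-(1-u)^{X_m(v)}\Big)=\ev[N_{n,m}(u)\mid\E]-\ev[N_{n,m}(u/2)\mid\E].
\]
By Theorem \ref{thm:anc} and Jensen's inequality, $\ev|S_m-(y^+-y^-)|\le2+2\sqrt{y^+}$. Markov's inequality gives
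\begin{equation}\label{eq:Sm}
\pr(S_m\le2)\le\frac{2+2\sqrt{y^+}}{\ep y^+-2}\le\frac{2+2\sqrt K}{\ep K-2}.
\end{equation}

A vertex with $X_m(v)=x$ contributes at most $\min(1,ux/2,e^{-ux/2})$ to $S_m$. Choose $M$ so large that $X_n\max(1/(2M),e^{-M/2})\le1$. On the event of separation, for all large $m$, any two of the non-zero numbers $X_m(v)$, $v\in V_n$, differ by a factor of at least $M^2$. At most one of them then satisfies $1/M<ux<M$, so $S_m\le2$. By Fatou's lemma, the probability of separation is at most the right-hand side of \eqref{eq:Sm}. Let $K\to\infty$.

\medskip\noindent\textbf{Step 2: if \eqref{eq:S} holds, separation has probability $1$.} Fix distinct $v,w\in V_n$. For $m>n$, give the vertices of $V_m$ independent uniform labels in $[0,1]$. For a vertex $x$ in an earlier generation, let $U(x)$ be the smallest label in $D_m(x)$, with $U(x)=\infty$ if $D_m(x)$ is empty. Consider the event
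\[
A_m=\{U(v)<U(w)\le2U(v)<\infty\}.
\]
Condition on $\E$, and suppose that $\alpha=X_m(v)$ and $\beta=X_m(w)$ are positive. Then $\xi_v=-\log(1-U(v))$ and $\xi_w=-\log(1-U(w))$ are independent exponential variables with rates $\alpha$ and $\beta$. The event $\xi_v<\xi_w\le2\xi_v$ implies $A_m$, so
\[
\pr(A_m\mid\E)\ge\frac{\alpha}{\alpha+\beta}-\frac{\alpha}{\alpha+2\beta}.
\]
The right-hand side has a positive limit when $v$ and $w$ survive with relative frequency in $(0,\infty)$. By Fatou's lemma, it is enough to prove that $\pr(A_m)\to0$.

Fix $\ep\in(0,1/2)$, an integer $K\ge1$, and $p>n$ with $\theta_{n,p}>0$. By Lemma \ref{lem:S}(i), we may assume that $m>p$ is so large that $\omega_{p,m}\le\ep K$. List $V_p$ in increasing order of $U$, placing the vertices with $U=\infty$ last in uniform random order. The edges after generation $p$ are independent of $\F_p$, and their law is invariant under permutations of $V_p$. So the list is a uniform ordering of $V_p$, independent of $\F_p$. Let $J_v$ and $J_w$ be the first positions occupied by $D_p(v)$ and $D_p(w)$, or $\infty$ if the set is empty.

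For $u\in[0,1]$, let $N(u)=\#\{x\in V_p\colon U(x)\le u\}$ and $Y(u)=\Phi_{p,m}(uX_m)$. Then $N(u)$ has the law of $N_{p,m}(u)$. By Theorem \ref{thm:anc} and Lemma \ref{lem:unif}, outside an event of probability at most $C_\ep/\sqrt K$,
\begin{equation}\label{eq:good}
|N(u)-Y(u)|\le\ep(K+Y(u))\quad\text{for all }u\in[0,1].
\end{equation}
Suppose that $A_m$ and \eqref{eq:good} both hold. Then $J_v=N(U(v))<J_w=N(U(w))$, and $Y(U(w))-Y(U(v))\le\omega_{p,m}\le\ep K$. Also \eqref{eq:good} gives $K+Y(U(w))\le2(K+J_w)$. Therefore
\[
J_w-J_v\le\ep K+2\ep\big(K+Y(U(w))\big)\le5\ep K+4\ep J_w .
\]
It follows that one of the two events
\[
E_1=\{J_v<J_w\le K\},\qquad E_2=\{J_v<J_w<\infty,\ J_w-J_v\le9\ep J_w\}
\]
occurs.

On $E_1$, the first $K\wedge X_p$ vertices of the list have at least two ancestors in $V_n$. By \eqref{eq:upper} and \eqref{eq:twosided},
\[
\pr(E_1)\le\Phi_{n,p}\big((K\wedge X_p)-1\big)\le(2+K)/\theta_{n,p}.
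\]

For $E_2$, condition on $\F_p$ and on the positions of $D_p(w)$, with $J_w=j\ge2$. The positions of $D_p(v)$ form a uniform subset, of a given size, of the remaining positions, and these include $1,\dots,j-1$. So the conditional probability of $J_v=i$ is non-increasing in $i\in\{1,\dots,j-1\}$. The event $E_2$ requires $J_v$ to be among the last $\lfloor9\ep j\rfloor$ of these values. Its conditional probability is therefore at most $9\ep j/(j-1)\le18\ep$.

Altogether,
\[
\limsup_{m\to\infty}\pr(A_m)\le\frac{C_\ep}{\sqrt K}+\frac{2+K}{\theta_{n,p}}+18\ep .
\]
By Lemma \ref{lem:S}(i), $\theta_{n,p}\to\infty$ as $p\to\infty$. Let $p\to\infty$, then $K\to\infty$, then $\ep\to0$. This gives $\pr(A_m)\to0$. There are only countably many pairs $v,w$, so separation occurs almost surely.

\medskip\noindent\textbf{Step 3: complete identifiability.} If some generation has two childless vertices, Theorem \ref{thm:ranks} shows that their order is uniform given $\E$. The lookdown is then not completely identifiable.

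Suppose instead that each generation has at most one childless vertex. Two vertices of $V_n$ cannot share a finite extinction time $t$, because each would have a childless descendant in $V_{t-1}$. So extinction times determine the order of every pair, except for pairs of surviving vertices. By \eqref{eq:pair}, $\E$ determines the order of all those pairs if and only if separation occurs almost surely. By Steps 1 and 2, this is equivalent to \eqref{eq:S}.
\end{proof}

\end{document}
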